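# Packing balls into a ball: the critical density in three dimensions is 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Keldenich and Scheffer proved, with computer assistance, that any disks whose total area is at most half that of a given disk can be packed into it. We prove the sharp three-dimensional theorem: any balls whose total volume is at most a quarter of that of a given ball can be packed into it. We also strengthen the planar theorem: up to density 29/54, disks can be packed whenever the two largest fit together. Finally, the formula $2^{1-d}$ suggested by dimensions 2 and 3 fails in every dimension $d\ge6$. No proof uses a computer.

## 1. Introduction

Throughout, $r_1\ge\dots\ge r_n>0$ are radii of balls in $\mathbb R^d$. The balls *can be packed* if they can be placed in the unit ball with disjoint interiors. The *critical density* $\delta_d$ is the largest number such that $\sum r_i^d\le\delta_d$ guarantees a packing. Two balls of radius slightly above $1/2$ show that $\delta_d\le2^{1-d}$.

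**Previous results.** For cubes in a cube, the critical density is $2^{1-d}$ in every dimension (Moon and Moser [4] for $d=2$; Meir and Moser [5]). For balls, the best previous result is the theorem of Fekete, Keldenich and Scheffer [1] that $\delta_2=1/2$. Its proof relies on interval arithmetic, and [1] leaves open what happens for disks of bounded size. The critical densities for disks in a square [2] and squares in a disk [3] are also known. I know of no earlier determination of $\delta_d$ for any $d\ge3$, and no earlier strengthening of [1].

**New results.**

**Theorem 1.** Balls in $\mathbb R^3$ with $\sum r_i^3\le1/4$ can be packed. Hence $\delta_3=1/4$. If $1/2\le r_1\le1$, the weaker condition $\sum r_i^3\le r_1^3+(1-r_1)^3$ suffices.

**Theorem 2.** In the plane:

- (a) If $r_1\le1/2$ and $\sum r_i^2\le0.54$, the disks can be packed.
- (b) If $\sum r_i^2\le29/54=0.537\ldots$, the disks can be packed if and only if $r_1+r_2\le1$ (with $r_2=0$ if $n=1$).

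Since $\sum r_i^2\le1/2$ implies $r_1+r_2\le1$, part (b) strictly contains the theorem of [1], which we do not use. We do not claim that the constants in Theorem 2 are optimal. The radii $\frac12,\frac12,\frac13+\varepsilon$ show that neither can exceed $11/18$.

**Theorem 3.** For all $d\ge2$,
$$\Big(\frac{2}{3\sqrt3}\Big)^d\le\delta_d\le\min\big\{3(2\sqrt3-3)^d,\ (d+2)(\sqrt2-1)^d\big\}.$$
In particular, $\delta_d<2^{1-d}$ for every $d\ge6$.

Thus the equality $\delta_d=2^{1-d}$ remains undecided only for $d=4,5$. All the packing statements extend to countable families by compactness.

**Method.** As in [1], the largest balls are placed against the boundary of the container. The first two steps of Section 4 also adapt ideas from [1]. The interior of the three-dimensional container is filled by the standard lowest-point greedy sweep. Our main tool is Lemma 5: on a surface, a centre chosen at a *corner* of the available region makes at most $4/9$ of its exclusion disk newly unavailable.

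## 2. Tools

**Lemma 4.** Let $1/2<r_1<1$ and $t=2(1-r_1)$. If balls of radii $t/2,r_2,\dots,r_n$ fit in a ball of radius $t$, then $r_1,\dots,r_n$ can be packed.

*Proof.* Take the centre of the first ball as origin, and write the other centres as $s_iu_i$ with $|u_i|=1$. Add $1-t$ to each $s_i$, to the first radius, and to the radius of the container. The first radius becomes $r_1$. All balls remain in the container, and none overlaps the first. The other distances do not decrease, because
$$|s_iu_i-s_ju_j|^2=(s_i-s_j)^2+s_is_j|u_i-u_j|^2.\qquad\square$$

For radii at most $1/2$, put
$$y_i=\frac{r_i}{1-r_i}\in(0,1],\qquad\theta(p)=2\arcsin\sqrt p .$$
A *boundary packing* is a packing with centres $(1-r_i)u_i$, where $|u_i|=1$. By the identity above, two balls with such centres do not overlap exactly when
$$\angle(u_i,u_j)\ge\theta(y_iy_j).\tag{1}$$

We also use the classical lens formula. Two balls in $\mathbb R^3$ with radii $T,a$ and centres at distance $\ell\in[|T-a|,T+a]$ intersect in volume
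$$\frac{4\pi}3\cdot\frac{(T+a-\ell)^2\,\big(\ell^2+2\ell(T+a)-3(T-a)^2\big)}{16\,\ell}.\tag{2}$$

Let $\sigma$ be the uniform probability measure on $S^2$. Caps are open. A cap of angular radius $\theta(p)$ has measure $p$. Call a finite family of caps, or of open disks, *separated* if no member contains the centre of another. For $0\le p\le1/2$ define
$$g(p)=\frac{p\,(16-23p)}{36(1-p)},\qquad\text{so that}\quad0\le g(p)\le\tfrac49p .$$

**Lemma 5.** Let $C$ be a cap with centre $v$ and measure $p$. Let $U$ be the union of a separated family of caps with measures in $[p,1)$.

- (i) If $v$ lies on the boundary of a member, then $\sigma(C\setminus U)\le p/2+\min\{p/9,1/50\}$. If also $p\le1/2$, then $\sigma(C\setminus U)\le g(p)+p/4$.
- (ii) If $v$ lies on the boundaries of two members and $p\le1/2$, then $\sigma(C\setminus U)\le g(p)$.
- (iii) In the plane, let two disks of radius at least $\theta$ have $v$ on their boundaries, and let their centres subtend an angle at least $\pi/3$ at $v$. Then they cover at least $5/9$ of the disk of radius $\theta$ about $v$.

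*Proof.* Let $\theta=\theta(p)$. A member with $v$ on its boundary contains the cap of radius $\theta$ internally tangent to it at $v$. Use polar coordinates $(t,\varphi)$ about $v$, with $\varphi=0$ pointing to that member's centre. By the spherical cosine law, the smaller cap is given by $\cos\varphi>\cot\theta\tan(t/2)$. If $p\ge1/2$, it covers at least half of $C$, as required.

Now let $p\le1/2$, and put
$$a=\cot\theta\tan\frac\theta2=\frac{1-2p}{2(1-p)}\in[0,\tfrac12],\qquad s=\frac{\sin(t/2)}{\sin(\theta/2)} .$$
Under the uniform measure on $C$, the variable $s$ has density $2s$ on $[0,1]$. Since $\cot\theta\tan(t/2)\le as$, the member covers an arc of half-angle $\beta=\arccos(as)$ on the circle of radius $t$. By convexity of $\arcsin$, the fraction of $C$ outside these arcs is
$$\frac12+\frac1\pi\int_0^12s\arcsin(as)\,ds\le\frac12+\frac{2a}\pi\Big(\frac{\sqrt3}2-\frac\pi6\Big)\le\frac12+\frac{2a}9 .$$
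Here $2ap/9\le p/9$. Also $2ap/9\le1/50$, because $100p^2-59p+9>0$. Since $g(p)=p(\frac14+\frac{7a}{18})$, both claims of (i) follow.

For (ii), let the two members have radii $\theta_1\ge\theta_2\ge\theta$, and let their centres subtend the angle $\gamma$ at $v$. The centres are at least $\theta_1$ apart, so
$$\cos\gamma\le\cot\theta_1\tan(\theta_2/2)\le a .$$
For the last inequality, the middle term is nonpositive if $\theta_1\ge\pi/2$. Otherwise it is at most $\cos\theta_2/(1+\cos\theta_2)\le a$.

The two arcs therefore cover a total angle $\min\{4\beta,2\beta+\gamma\}\ge2\beta+\arccos a$. This lowers the uncovered fraction by at least $\frac{\arccos a}{2\pi}\ge\frac14-\frac a6$, leaving at most $\frac14+\frac{7a}{18}$.

Part (iii) is the same computation with $a=1/2$ and $s=t/\theta$. $\square$

**Lemma 6.** Suppose a separated family of caps, each of measure less than 1, leaves a nonempty set $F\subset S^2$ uncovered. If two members have intersecting closures, then some point of $F$ lies on two boundary circles.

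*Proof.* Suppose not. For each boundary circle $\Gamma$, the set $\Gamma\cap F$ is then open and closed in $\Gamma$. So $\Gamma\subset F$ or $\Gamma\cap F=\emptyset$. Call the cap *isolated* in the first case.

The closure of an isolated cap misses the closure of every other member. Indeed, the latter is connected, misses $\Gamma$, and has its centre outside the isolated cap. Hence there are non-isolated caps, and their union has a boundary point. This point lies in $F$ and on the boundary of a non-isolated cap, a contradiction. $\square$

## 3. Proof of Theorem 1

It suffices to treat the case $r_1\le1/2$ and $\sum r_i^3\le1/4$. To see this, note that $r_1^3+(1-r_1)^3\ge1/4$. If $1/2<r_1<1$ and $\sum_{i\ge2}r_i^3\le(1-r_1)^3$, then the family in Lemma 4, scaled by $1/t$, falls under that case.

Suppose such a family cannot be packed. Let $N$ be the least index for which balls $1,\dots,N$ have no boundary packing. Then $N\ge3$. Put
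$$\rho=r_N,\qquad\eta=y_N,\qquad z=\frac{y_1+y_2+y_3}3,\qquad M(y)=4\Big(\frac y{1+y}\Big)^3 .$$
The function $M$ is increasing and convex on $[0,1]$, and $\sum M(y_i)=\sum4r_i^3\le1$. Since $3M(7/9)>1$ and $4M(2/3)>1$, Jensen's inequality gives
$$z<7/9,\qquad\text{and, if }N\ge4,\qquad r_4<2/5,\quad y_3y_4<4/9.\tag{3}$$

### 3.1 The boundary layer

**Proposition 7.** We have $N\ge4$. With
$$Z=\sum_{4\le i<N}y_i^2+\frac{\eta^2}2,\qquad H(z)=\min\Big\{\frac{11}6z^2,\ \frac32z^2+\frac z{10}+\frac1{50}\Big\},$$
the following hold:
$$1\le H(z)+\tfrac49Z,\tag{4}$$
$$1\le3z\eta+Z-\eta^2/2.\tag{5}$$

*Proof.* Put $P=y_1y_2$, $Q=y_1y_3$, $R=y_2y_3$ and $p_j=y_jy_{j+1}$. Choose $u_1,u_2$ at angle $\theta(P)$, and let $C_1,C_2$ be the caps about them of measures $Q,R$.

For $j=3,4,\dots$, choose $u_j$ outside $C_1\cup\dots\cup C_{j-1}$ and on as many boundary circles as possible. Let $C_j$ be the cap about $u_j$ of measure $p_j$. The measures are nonincreasing, so the family is separated. By (1), the $u_j$ define a boundary packing. Hence $u_N$ is never chosen, and $C_1,\dots,C_k$ cover $S^2$ for some $k\le N-1$.

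If $u_3$ is chosen, it lies on at least one circle. By Lemma 6, each chosen $u_j$ with $j\ge4$ lies on two circles. So does $u_3$ if the closures of $C_1$ and $C_2$ meet.

With $\varepsilon=\min\{z^2/9,1/50\}$, we claim that
$$1\le\frac{P+Q+R}2+\varepsilon+\sum_{j=3}^{N-1}g(p_j).\tag{6}$$

*Case 1: the closures of $C_1$ and $C_2$ meet.* By Lemma 5(ii) and (3), it suffices to show that $\sigma(C_1\cup C_2)\le(P+Q+R)/2+\varepsilon$.

Rotate $C_1$ towards $u_2$ through the angle $\Delta=\theta(P)-\theta(Q)$. This gives a cap $C_1'$ with $u_2$ on its boundary. Since $R\le z^2$, Lemma 5(i) gives $\sigma(C_1'\cup C_2)\le Q+R/2+\varepsilon$.

On each parallel of the rotation, $C_1\setminus C_1'$ occupies an angle at most $\Delta$. Only parallels meeting $\partial C_1$ contribute, and they form a zone of measure $\sin\theta(Q)$. So $\sigma(C_1\setminus C_1')\le\Delta\sin\theta(Q)/(2\pi)$. This is at most $(P-Q)/2$, as needed, provided that
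$$\int_{\theta(Q)}^{\theta(P)}\Big(\sin t-\frac2\pi\sin\theta(Q)\Big)dt\ge0.\tag{7}$$

If $Q\le1/2$, the integrand is first positive and then negative on $[\theta(Q),\pi]$. Its integral over that whole interval is $\sin\theta(Q)\,(\tan\tau-4\tau/\pi)\ge0$, where $\tau=(\pi-\theta(Q))/2\ge\pi/4$. So (7) holds.

If $Q>1/2$, then $y_3>1/2$. This forces $P\le7/8$, since otherwise $\sum M(y_i)\ge2M(0.93)+M(1/2)>1$. Hence $\sin t\ge\sqrt7/4>2/\pi$ on the range of integration, and (7) holds again.

*Case 2: the closures are disjoint.* Put $\varphi=\theta(Q)/2$ and $\psi=\theta(R)/2$. Then $\varphi+\psi<\theta(P)/2$, so
$$P-Q-R\ge\sin^2(\varphi+\psi)-\sin^2\varphi-\sin^2\psi=2\sin\varphi\sin\psi\cos(\varphi+\psi)\ge2y_3\sqrt{P(1-P)}.$$
This proves (6) if $N=3$.

If $N\ge4$, the cap $C_3$ adds measure at most $g(p_3)+p_3/4$. So we need $p_3/4\le(P-Q-R)/2+\varepsilon$.

- If $P\le15/16$, then $P-Q-R\ge y_3\sqrt P/2\ge p_3/2$.
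- If $P>15/16$, then $M(y_3)+M(y_4)\le1-2M(0.96)<0.06<2M(1/4)$. Hence $p_3\le1/16$, and $p_3/4<1/50=\varepsilon$.

This proves (6).

Now $P+Q+R\le3z^2$. Since $\frac32(\frac79)^2+\frac1{50}<1$, inequality (6) forces $N\ge4$. For every $j\ge3$ we have $g(p_j)\le\frac29(y_j^2+y_{j+1}^2)$. We also have
$$g(p_3)\le\frac{y_3}{10}+\frac29y_4^2 .\tag{8}$$
Indeed, AM–GM applied to $\frac{y_3}{20},\frac{y_3}{20},\frac29y_4^2$ shows that the right side is at least $(0.015\,p_3^2)^{1/3}$. On the other hand, $\frac1{1-p}\ge\frac{3+9p}4$ gives
$$\frac{g(p)^3}{p^2}\le\frac{p(71-63p)^3}{144^3}<0.0143,$$
where the middle expression is largest at $p=71/252$.

Inserting these bounds in (6) and using $y_3\le z$ gives (4).

Finally, take any boundary packing of the first $N-1$ balls. By (1), the caps of measures $y_i\eta$ about its directions cover $S^2$. So $1\le\eta\sum_{i<N}y_i$, which implies (5). $\square$

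### 3.2 The case $\rho\ge1/6$

Here $z\ge\eta\ge1/5$. For $y=r/(1-r)$ we have $M(y)/y^2=4r(1-r)^2$. This is concave in $r\in[0,1/2]$, and is at least $25/54$ on $[1/6,1/2]$. By (4),
$$1\ge3M(z)+\frac{25}{54}\Big(Z+\frac{\eta^2}2\Big)\ge3M(z)+\frac{25}{24}\big(1-H(z)\big)+\frac1{108}.$$
Thus $H(z)-2.88M(z)\ge11/225>0.048$. The following table contradicts this. By concavity, its middle column need only be checked at the endpoints.

| Range of $z$ | Lower bound for $M(z)/z^2$ | Upper bound for $H(z)-2.88M(z)$ |
|---|---|---|
| $[1/5,\,3/10]$ | $25/54$ | $z^2/2\le0.045$ |
| $[3/10,\,1/3]$ | $1/2$ | $0.4z^2<0.045$ |
| $[1/3,\,7/9]$ | $0.553$ | $0.02+0.1z-0.092z^2<0.0472$ |

### 3.3 The case $\rho<1/6$

Normalize volume so that the unit ball has volume 1. Fix a boundary packing of balls $1,\dots,N-1$, with centres $c_i$. Let $F_N$ be the closed ball of radius $1-3\rho$ about the origin, with the open balls $B(c_i,r_i+\rho)$ removed. By (2), the $i$th of these removes volume at most $V(r_i)$, where
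$$V(x)=(x-\rho)^2\Big(x+5\rho-\frac{12\rho^2}{1-x}\Big).$$

For $j=N,N+1,\dots$, let $c_j$ be a lowest point of the compact set $F_j$, and put $F_{j+1}=F_j\setminus B(c_j,r_j+r_{j+1})$. Each step removes at most a half-ball, whose volume is $\frac12(r_j+r_{j+1})^3\le2r_j^3+2r_{j+1}^3$.

If $c_n$ could be chosen, we would have a packing. So some $F_j$ with $j\le n$ is empty, and
$$(1-3\rho)^3-\sum_{i<N}V(r_i)<\sum_{j\ge N}4r_j^3-2\rho^3\le1-\sum_{i<N}4r_i^3-2\rho^3 .$$
Rearranging and dividing by $9\rho(1-\rho)^2$ gives
$$\sum_{i<N}w(r_i)+\frac29\eta^2<1-\eta(1-\eta),\qquad\text{where }w(x)=\frac{4x^3-V(x)}{9\rho(1-\rho)^2}.\tag{9}$$

Define the convex function $m$ by $m(y)=\frac34y^2$ for $y\le\frac13$, and $m(y)=\frac y2-\frac1{12}$ for $y\ge\frac13$.

**Lemma 8.** Let $0<\rho\le1/6$, $\rho\le x\le1/2$ and $y=x/(1-x)$. Then:

- (a) $w(x)\ge\frac49y^2$ if $x\le2/5$;
- (b) $w(x)+\frac13\eta(1-\eta)\ge m(y)$.

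We prove this in Section 3.4. Apply (b) to the first three terms of (9) and (a) to the others. Jensen's inequality gives
$$3m(z)+\tfrac49Z<1.\tag{10}$$
Together with (4), this gives $3m(z)<H(z)$.

This is false for $z\le1/3$, because $\frac94>\frac{11}6$. It is also false on $[1/3,0.65]$. There $3m(z)-H(z)\ge-1.5z^2+1.4z-0.27$, and this concave function is positive at both endpoints.

So $z>0.65$. Now (5), (10) and $\eta\le1/5$ give
$$1\le\frac{3z}5-\frac1{50}+\frac94\Big(\frac54-\frac{3z}2\Big)=2.7925-2.775z<0.99 .$$
This contradiction proves Theorem 1, given Lemma 8.

### 3.4 Proof of Lemma 8

Note that $\eta(1-\eta)=\rho(1-\eta^2)\ge\frac{24}{25}\rho$.

**The range $x\le2/7$.** Put $q=\rho/x\in(0,1]$ and $h=3/q-3+9q-5q^2$. From $V(x)\le(x-\rho)^2(x+5\rho)$ we get $4x^3-V(x)\ge\rho x^2h$. Also $\frac{1-\rho}{1-x}=1+y(1-q)\le\frac{7-2q}5$. The identity
$$25h-4(7-2q)^2=\frac{(1-q)(75-196q+141q^2)}q$$
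has a nonnegative right side, since the quadratic has negative discriminant. In particular $h>0$, and
$$\frac{w(x)}{y^2}\ge\frac{25h}{9(7-2q)^2}\ge\frac49 .$$
This is (a).

Next, $x\ge\frac{25}{14}y^2$ gives $\frac13\eta(1-\eta)\ge\frac47qy^2$. As $m(y)\le\frac34y^2$, part (b) follows once we show $\frac{25h}{9(7-2q)^2}+\frac{4q}7\ge\frac34$. Clearing denominators, this reads
$$2100-11361q+18648q^2-8288q^3+576q^4\ge0 .$$
With $u=q-0.4\le0.6$, the polynomial equals
$$23.5936-273.384u+9255.36u^2-7366.4u^3+576u^4\ \ge\ 23-274|u|+4800u^2>0 .$$

**The range $x\ge2/7$.** Put $D=1-x$. Then
$$(1-\rho)^2-\Big(x+5\rho-\frac{12\rho^2}D\Big)=D-7\rho+\Big(1+\frac{12}D\Big)\rho^2>0,$$
since the discriminant in $\rho$ is $1-4D<0$. So $V(x)\le(x-\rho)^2(1-\rho)^2$. Using $(1-\rho)^{-2}\ge1+2\rho+3\rho^2$, we obtain
$$9w(x)\ge\frac A\rho+8x^3+2x+(12x^3-1)\rho,\qquad A=4x^3-x^2>0.\tag{11}$$

For $x\le2/5$, the right side decreases in $\rho$. Setting $\rho=1/6$ gives
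$$\frac{9w(x)}{x^2}\ge34x-6+\frac2x-\frac1{6x^2}\ge0.7+27x\ge\frac4{(1-x)^2}.$$
For the second inequality, the function on its left is convex for $x\ge1/4$. At $x=2/5$ it has value above $11.5$ and slope below $27$. The third inequality holds at $x=2/7$ and $x=2/5$, hence between them by convexity. This is (a).

For (b), put $C=12x^3+1.88$. By (11) and AM–GM,
$$9w(x)+3\eta(1-\eta)\ge\frac A\rho+C\rho+8x^3+2x\ge2\sqrt{AC}+8x^3+2x .$$
It remains to show that $2\sqrt{AC}\ge E$, where $E=4.5y-0.75-8x^3-2x$.

Write $x=0.28+s$ with $0\le s\le0.22$. Then
$$y\le\frac7{18}+\frac s{0.72^2}+\frac{s^2+2s^3}{0.72^3},\qquad\text{whence}\qquad E\le0.265+4.8s+9s^2 .$$
Also $A\ge0.0094+0.38s+2.36s^2+4s^3$ and $C\ge2.14+2.8s+10s^2$, so
$$4AC\ge0.08+3.35s+24.8s^2+75.8s^3+139s^4 .$$
Since $58s^2-10.6s\ge-0.49$, we conclude that
$$4AC-(0.265+4.8s+9s^2)^2\ge0.8s-3.01s^2-10.6s^3+58s^4\ge s(0.8-3.5s)\ge0 .$$
This completes the proofs of Lemma 8 and Theorem 1. $\square$

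## 4. Proof of Theorem 2

For any fixed number of disks, (a) implies (b). The condition $r_1+r_2\le1$ is clearly necessary. For sufficiency, we need only consider $r_1>1/2$. Since $r^2+\frac{29}{25}(1-r)^2\ge\frac{29}{54}$ for all $r$, we have $\sum_{i\ge2}r_i^2\le\frac{29}{25}(1-r_1)^2$. The family in Lemma 4, scaled by $1/t$, then has radii at most $1/2$ and sum of squares at most $\frac14+\frac{29}{100}=0.54$.

Take a counterexample to (a) with the fewest disks. By the above, any family of fewer disks with $\sum r_i^2\le1/2$ can be packed.

### Step 1: $r_2\le0.48$

Suppose $r_2>0.48$, so that $\sum_{i\ge3}r_i^2<0.08$. The unit disk holds two disks of radius $1/2$ together with two of radius $1/3$. Put disks 1 and 2 into the first two.

Let $j\ge3$ be least with $\sum_{i>j}r_i^2\le1/18$. By minimality, the disks after $j$ fit in one disk of radius $1/3$. Disks $3,\dots,j$ fit in the other. This is clear if $j=3$, and otherwise $\sum_{i=3}^jr_i^2\le2(0.08-\frac1{18})<\frac1{18}$. So the family can be packed, a contradiction.

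### Step 2: the boundary ring

For $y=x/(1-x)$ put $\alpha(x)=\arcsin y$. Let $\alpha_i=\alpha(r_i)$ and $\varphi_{ij}=\arcsin\sqrt{y_iy_j}$. Concavity of $\log\sin$ gives $\varphi_{ij}\le(\alpha_i+\alpha_j)/2$.

Place the disks in order along the boundary, each tangent to its predecessor. Stop before the first index $N$ with $\sum_{j<N}\varphi_{j,j+1}+\varphi_{1N}>\pi$. For $i<j<N$, the polar angle from disk $i$ to disk $j$ lies in $[2\varphi_{i,i+1},\,2\pi-2\varphi_{1j}]$. By (1), the placed disks do not overlap. So $N$ exists, and clearly $N\ge3$. Moreover,
$$\pi<\frac{\alpha_1}2+\varphi_{1N}+\frac{\alpha_N}2+\sum_{1<j<N}\alpha_j.\tag{12}$$
Again write $\rho=r_N$ and $\eta=y_N$.

The derivative of $y/\arcsin y$ with respect to $y$ is $(\alpha-\tan\alpha)/\alpha^2$, which is negative and decreasing. So $y/\alpha$ is concave and decreasing, both in $y$ and in $x$. By the product rule, for any constant $\kappa$,
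$$x(1-x)\,(y/\alpha-\kappa)\ \text{ is concave in }x\le\tfrac12\text{ wherever }y/\alpha\ge\kappa.\tag{13}$$

We claim that $\rho<0.23$. By (13) with $\kappa=0$ and a check at the endpoints, $x^2/\alpha(x)\ge0.174$ on $[0.23,0.495]$. Suppose $\rho\ge0.23$, and put $\beta=\alpha_1/2+\varphi_{1N}-\alpha_N/2\le\alpha_1$.

Then $r_1^2\ge0.174\beta$. This is immediate if $r_1\le0.495$. Otherwise $\rho\le r_3<2/5$, and since $\arcsin\sqrt\eta-\frac12\arcsin\eta$ increases with $\eta$,
$$\beta\le\frac\pi4+\arcsin\sqrt{2/3}-\frac12\arcsin\frac23<1.38<\frac{0.495^2}{0.174}.$$
Now (12) gives $\sum r_i^2>0.174\pi>0.54$, a contradiction. Hence $\rho<0.23$ and $\eta<0.3$.

### Step 3: the area left for centres

Let $\Omega$ be the closed disk of radius $1-\rho$ about the origin. For $j<N$ let $E_j=B(c_j,r_j+\rho)$, where $c_j$ is the centre of disk $j$. Put $F_N=\Omega\setminus\bigcup_{j<N}E_j$. We first show that, for $1<j<N$,
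$$\operatorname{area}\big((E_j\cap\Omega)\setminus E_{j-1}\big)\le4\alpha_jr_j(1-r_j-\rho).\tag{14}$$

Let $c'$ be the point of the segment $c_jc_{j-1}$ at distance $2r_j$ from $c_j$. Then $E'=B(c',r_j+\rho)\subset E_{j-1}$. Also $|c'|\le|c_j|$, because $B(c',r_j)$ lies inside disk $j-1$.

Rotate $E'$ about $c_j$, away from the direction of the origin, until its centre has norm $|c_j|$. Call the result $E''$. On each circle about $c_j$, this moves apart the midpoints of the arcs cut out by $\Omega$ and by $E'$, so their overlap does not increase. It therefore suffices to bound the area of $(E_j\cap\Omega)\setminus E''$.

Now $E''$ is $E_j$ rotated about the origin through $2\alpha_j$. On a circle of radius $t$ about the origin, $E_j\setminus E''$ occupies an angle at most $2\alpha_j$, and it is empty if $t<|1-2r_j-\rho|$. Integrating up to $t=1-\rho$ gives (14).

For the first disk write $r=r_1$ and $y=y_1$, and put $\rho'=\rho-\rho^2/(1-r)$. The lens $E_1\cap\Omega$ has length $2r$ along its axis. Let $h$ be its half-width, as a function of position on that axis. Applying (2) to its solid of revolution gives $\int h^2=\frac43r^2(r+3\rho')$. By Cauchy–Schwarz and AM–GM,
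$$\operatorname{area}(E_1\cap\Omega)\le2\sqrt{8/3}\;r\sqrt{r(r+3\rho')}\le2\sqrt{8/3}\,\Big(\frac{13}{12}r^2+r\rho-\rho^2y\Big).\tag{15}$$

### Step 4: filling the interior

For $j\ge N$, choose $c_j\in F_j$ as described below. Put $E_j=B(c_j,r_j+r_{j+1})$ and $F_{j+1}=F_j\setminus E_j$. The disks $E_1,E_2,\dots$ are separated, have nonincreasing radii, and have their centres in $\Omega$.

- If $F_j$ meets $\partial\Omega$, choose $c_j$ on $\partial\Omega$ and on some $\partial E_i$. This is possible because $E_1$ meets $\partial\Omega$. The direction from $c_j$ to $c_i$ makes an angle at least $\pi/2$ with the outer normal. So Lemma 5(iii) applies to $E_i$ and a disk touching $\Omega$ externally at $c_j$.
- Otherwise choose $c_j\in F_j$ farthest from the origin. It lies on two circles $\partial E_i$ and $\partial E_k$, since otherwise it could move farther out along a line. By separation, $c_ic_k$ is a longest side of the triangle $c_ic_jc_k$. So Lemma 5(iii) applies again.

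Each step thus removes area at most $\frac{4\pi}9(r_j+r_{j+1})^2\le\frac{8\pi}9(r_j^2+r_{j+1}^2)$. Since there is no packing, some $F_j$ with $j\le n$ is empty. Hence
$$\sum_{j\ge N}r_j^2\ge\frac{\rho^2}2+\frac9{16\pi}\operatorname{area}(F_N).$$
Insert (14) and (15), and use $\frac9{4\pi}<0.717$, $\frac9{8\pi}\sqrt{8/3}<0.585$ and $y\ge4r^2$. This gives
$$\sum_ir_i^2\ge\frac9{16}(1-\rho)^2+\frac{\rho^2}2+(0.366+2.34\rho^2)r^2-0.585\rho r+\sum_{1<j<N}\alpha_jk(r_j),\tag{16}$$
where $k(x)=x^2/\alpha(x)-0.717\,x(1-x-\rho)$.

### Step 5: the final estimate

At $x=0.48$, the ratio $\frac{x/(1-x)}{\alpha(x)}$ exceeds $0.78$. So $k$ is concave on $[\rho,0.48]$ by (13), and
$$k(0.48)\ge0.015+0.344\rho\ge0.37\rho .$$
From $\eta/\alpha_N\ge1-\eta^2/5$ we get $k(\rho)\ge\lambda$, where
$$\lambda=0.283\rho+0.37\rho^2\le0.37\rho .$$
Therefore $k(r_j)\ge\lambda$ for $1<j<N$.

The power series $\alpha(r)=r+r^2+\cdots$ has nonnegative coefficients, and $\alpha(1/2)=\pi/2$. So $\alpha_1\le r+4.3r^2$. Also $\alpha_N\le1.02\eta$, and
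$$\varphi_{1N}\le1.06\sqrt{y\eta}\le1.06\Big(\frac{r+2r^2}4+\eta\Big).$$
With $\eta\le\rho/0.77$, inequality (12) yields
$$\sum_{1<j<N}\alpha_j\ge\pi-0.765r-2.68r^2-2.04\rho .$$

Substitute these bounds into (16). For $\rho\le0.23$ we have
$$0.366+2.34\rho^2-2.68\lambda\ge0.26,\qquad0.585\rho+0.765\lambda\le0.87\rho .$$
The terms involving $r$ thus contribute at least $0.26r^2-0.87\rho r\ge-0.728\rho^2$. Consequently
$$\sum_ir_i^2\ge\frac9{16}(1-\rho)^2+\frac{\rho^2}2+\pi\lambda-2.04\rho\lambda-0.728\rho^2\ge0.5625-0.236\rho+0.74\rho^2>0.543 .$$
This contradicts $\sum r_i^2\le0.54$. $\square$

## 5. Proof of Theorem 3

**Upper bounds.** Suppose three balls of radius $r$ are packed, with centres $c_i$. Then
$$12r^2\le\sum_{i<j}|c_i-c_j|^2\le3\sum_i|c_i|^2\le9(1-r)^2,$$
so $r\le2\sqrt3-3$.

Among any $d+2$ vectors in $\mathbb R^d$, two have nonnegative inner product (Rankin [6]). So a packing of $d+2$ balls of radius $r$ requires $2r\le\sqrt2(1-r)$, that is, $r\le\sqrt2-1$.

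These two facts give the upper bounds. For $d\ge6$ we have $3(4\sqrt3-6)^d<1.92<2$, so $\delta_d<2^{1-d}$.

**Lower bound.** We use the usual greedy covering argument. Put $K=3\sqrt3/2$ and assume $\sum(Kr_i)^d\le1$. Then $r_i\le1/K<\sqrt2-1$, so $\theta(y_i^2)<\pi/2$. Moreover,
$$\sin\theta(y_i^2)=\frac{2r_i\sqrt{1-2r_i}}{(1-r_i)^2}\le Kr_i,$$
because $\sqrt{1-2r}/(1-r)^2$ is largest at $r=1/3$.

The normalized measure of a cap of radius $\theta\le\pi/2$ on $S^{d-1}$ is proportional to
$$\sin^{d-1}\theta\int_0^1s^{d-2}(1-s^2\sin^2\theta)^{-1/2}\,ds .$$
Comparing with $\theta=\pi/2$ shows that this measure is at most $\frac12\sin^{d-1}\theta$.

Place the balls in order. While $r_j\ge1/5$, place ball $j$ against the boundary. By (1), each earlier ball $i$ forbids directions of measure at most $\frac12(Kr_i)^{d-1}<(Kr_i)^d$, so some direction is available.

Once $r_j<1/5$, the forbidden centres have normalized volume at most
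$$\sum_{i<j}(2r_i)^d\le(2/K)^d<(4/5)^d<(1-r_j)^d .$$
So some point within distance $1-r_j$ of the origin is available as a centre. $\square$
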